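\documentclass[reprint,amsmath,amssymb,aip,jcp]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cas}{\operatorname{cas}}
\begin{document}

\title{Provably ergodic thermostats from a complete hierarchy of higher order temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patra and Bhattacharya concluded from simulations of a single oscillator that controlling higher order temperatures makes deterministic thermostats ergodic. We show that stopping at the second order can fail and that a complete hierarchy of temperatures succeeds. First, for every choice of thermostat masses, their $C_{1,2}$ thermostat and the Hoover--Holian thermostat have an invariant torus, and are nonergodic, at all sufficiently low temperatures in any analytic one-dimensional well. Second, we extend their equations to a time-reversible thermostat with countably many Gaussian variables and prove that it is ergodic. This holds for any number of particles, at any temperature, and for a class of potentials that includes Lennard-Jones fluids. Third, for smooth periodic potentials, time averages of smooth observables that are polynomial in the momenta, up to a prescribed degree, converge at the optimal rate $1/t$. Keeping only $K$ thermostat variables adds an error smaller than every power of $1/K$, uniformly in time.
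\end{abstract}

\maketitle

\section{Introduction}

A molecular dynamics run produces time averages, and these equal the ensemble averages of all observables only if the dynamics is ergodic. The Nos\'e--Hoover (NH) thermostat \cite{NH} preserves the canonical distribution but fails to sample it for a harmonic oscillator. The usual remedy is to control more quantities \cite{KBB,HH}. These can be drawn from the identity \cite{Rugh}
\begin{equation}
\beta=\frac1{k_BT}=\frac{\langle\nabla^2B\rangle}{\langle\nabla H\cdot\nabla B\rangle},
\label{temp}
\end{equation}
which assigns a temperature to each phase function $B$. The kinetic energy gives the NH control $K_1$, and the potential energy $\phi$ gives the Braga--Travis control $C_1$ \cite{BT}. Patra and Bhattacharya \cite{PB} added the controls $K_2,K_3,C_2,C_3$, which come from $\sum p_i^4$, $\sum p_i^6$, $\phi^2$ and $\phi^3$. In their oscillator simulations the combinations $C_{1,2}$ and $C_{1,2}K_1$ showed no holes in Poincar\'e sections and reproduced low moments to within a few percent. For one degree of freedom, $K_{1,2}$ is the Hoover--Holian (HH) thermostat \cite{HH}, which is widely regarded as ergodic \cite{WK,HSP}.

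Later thermostats for which ergodicity has been reported \cite{HSP,TBS} are also supported by numerical tests. The rigorous results on this family are negative. Invariant tori are known for thermostats with a single variable \cite{LLM,Butler}, and Butler leaves the case of several variables open. Symmetry obstructs ergodicity for isotropic oscillators in several dimensions \cite{Fukuda}. Ergodicity has been proved after adding noise \cite{LNT} or coupling to a wave field \cite{JP}. Neklyudov \emph{et al.} \cite{NBW} ask what can be proved about the ergodicity of deterministic samplers, and when their errors decay as $1/t$.

Our objective is to decide by proof what higher order temperature control achieves. Theorem \ref{neg} shows that $C_{1,2}$ and HH are nonergodic at low temperature, whatever their masses. Theorem \ref{erg} shows that a complete hierarchy of temperatures gives an ergodic flow for many-body systems. Theorem \ref{rate} gives the rate $1/t$, in place of the $t^{-1/2}$ of a central limit theorem, and bounds the error of finite truncations.

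Several ingredients have precedents. The coupling is of Kusnezov--Bulgac--Bauer type \cite{KBB}. That a bounded integral of a moment error forces convergence at rate $1/t$ is also the principle of herding \cite{Welling}. Finitely or infinitely many such integrals, with a Gaussian invariant law, occur in self-repelling diffusions \cite{BCG}, which can be nonergodic once the noise is removed. The new step here is to let the gain of each control depend on the earlier thermostat variables. This yields ergodicity with no noise, and with thermostat variables that have no motion of their own.

Section \ref{sec:meas} introduces the temperatures and Section \ref{sec:eq} the equations of motion. Section \ref{sec:erg} proves the three theorems, using a lemma on invariant tori that is proved in the Appendix.

\section{A complete family of temperatures}
\label{sec:meas}

Let $x=(r,p)$ and $H=|p|^2/2+\phi(r)$, with $d$ degrees of freedom. The position ranges over an open, connected, dense subset $D$ of either $\mathbb R^d$ or the periodic box $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Fix any integer $n\ge1$. We call $\phi$ \emph{admissible} if it is smooth on $D$, the sets $\{\phi\le c\}$ are compact, and
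\begin{equation}
\int_D(1+|r|)^{2n}\,(1+|\nabla\phi|^2)\,e^{-\beta\phi}\,dr<\infty .
\label{adm}
\end{equation}
In the box, $|r|$ is read as zero. Every smooth periodic potential is admissible. So is a periodic fluid in two or three dimensions with a smoothly truncated Lennard-Jones interaction, for which $D$ is the complement of the collisions.

Let $\mu$ be the canonical distribution on $\Gamma=D\times\mathbb R^d$, with average $\langle\cdot\rangle$, and set
\begin{equation}
\G B=\beta\nabla H\cdot\nabla B-\nabla^2B .
\end{equation}
Then (\ref{temp}) reads $\langle\G B\rangle=0$. For compactly supported $v$, integration by parts gives $\langle v\,\G B\rangle=\langle\nabla v\cdot\nabla B\rangle$.

We use a sequence of functions $B_k$. Each has a thermostat variable $\zeta_k$ and a gain $h_k(\zeta_1,\dots,\zeta_{k-1})$. Write $\cas=\cos+\sin$. The controls are of two kinds.

\emph{Polynomial controls} have $h_k=1$. In the box they are the nonconstant functions $\cas(m\cdot r)\,p^\alpha$, with $m\in\mathbb Z^d$ and $|\alpha|\le n$. They occupy the odd indices in order of increasing $|m|$, so that $|m|\le k\le C(1+|m|)^d$. On $\mathbb R^d$ they are the nonconstant monomials in $(r,p)$ of degree at most $n$, and occupy the first few indices.

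\emph{Wave controls} occupy the other indices. They are of the two types
\[
\cas(m_k\cdot r)\cos(\kappa_k\cdot p),\qquad \cas(m_k\cdot r)\sin(\kappa_k\cdot p).
\]
Here $\kappa_k\in\mathbb R^d$ and $m_k\in\Lambda$, where $\Lambda=\mathbb Z^d$ in the box and $\Lambda=\mathbb R^d$ otherwise. We require the following.
\begin{itemize}
\item[(W1)] $|m_k|+|\kappa_k|\le k$, and $h_k$ is a monomial of degree at most $k$ in $\tanh\zeta_1,\dots,\tanh\zeta_{k-1}$.
\item[(W2)] $\kappa_k\ne0$, and $\kappa_k\ne\pm\kappa_l$ for $k\ne l$.
\item[(W3)] For each monomial $h$, including $h=1$, and each type, the pairs $(m_k,\kappa_k)$ with that gain and type are dense in $\Lambda\times\mathbb R^d$.
\end{itemize}
To construct such a sequence, list all triples consisting of a monomial, a type and a set from a countable base of $\Lambda\times\mathbb R^d$. At each free index, serve the first unserved triple compatible with (W1). Condition (W2) excludes only finitely many values of $\kappa_k$, and every triple is eventually served. The construction does not depend on the values of $\phi$ or on $T$.

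The coupling constants are any numbers $\varepsilon_k>0$ with
\begin{equation}
\sum_kk^4\varepsilon_k<\infty,
\label{sum}
\end{equation}
for example $\varepsilon_k=k^{-6}$. Throughout, $\chi_R=\chi(H/R)$, where $\chi$ is a smooth cutoff equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

\begin{lemma}\label{complete}
(a) Let $f$ be a bounded measurable function on $\Gamma$. If $\langle f\,\G B_k\rangle=0$ for all wave controls with one given gain, then $f$ is constant almost everywhere.

(b) If $(a_k)$ is bounded and $\G\sum_k\varepsilon_ka_kB_k=0$, then every $a_k$ is zero.
\end{lemma}

\emph{Proof.} We first show, by the standard cutoff argument \cite{Yau}, that a $C^2$ solution of $\G f=0$ with $|f|\le C(1+|x|)^n$ is constant. Integrating $\langle\chi_R^2f\,\G f\rangle=0$ by parts and using the Cauchy--Schwarz inequality gives
\[
\langle\chi_R^2|\nabla f|^2\rangle\le4\langle f^2|\nabla\chi_R|^2\rangle\le CR^{-2}\langle f^2|\nabla H|^2\rangle .
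\]
By (\ref{adm}) the right side tends to zero as $R\to\infty$. The claim follows because $\Gamma$ is connected.

(a) By (W3) and dominated convergence, $\langle f\,\G B\rangle=0$ for every $B=e^{i(m\cdot r+\kappa\cdot p)}$. Fourier inversion extends this to all $B\in C_c^\infty(\Gamma)$. Thus $f$ is a weak solution of $\G f=0$. It is smooth by elliptic regularity, and hence constant.

(b) By (\ref{sum}), the function $B=\sum\varepsilon_ka_kB_k$ is $C^2$ and $|B|\le C(1+|x|)^n$. It is therefore constant. For fixed $r$, it is a polynomial in $p$ plus an absolutely convergent trigonometric series. The polynomial must then be bounded, and so is independent of $p$. Average $B$ against $\cos(\kappa_k\cdot p)$ or $\sin(\kappa_k\cdot p)$ over large cubes. By (W2) this gives $a_k\cas(m_k\cdot r)=0$ on $D$, so $a_k=0$ for each wave control. The remaining sum is constant on a dense set, hence everywhere, and its Fourier or Taylor coefficients vanish. \hfill$\square$

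\section{Controlling the complete family}
\label{sec:eq}

With $J\nabla H=(p,-\nabla\phi)$, the equations of motion are
\begin{equation}
\begin{split}
\dot x&=J\nabla H-\sum_k\varepsilon_k\zeta_kh_k\nabla B_k,\\
\dot\zeta_k&=\varepsilon_kh_k\,\G B_k .
\end{split}
\label{eom}
\end{equation}
The friction coefficients are $\varepsilon_k\zeta_k$ and the thermostat masses are $Q_k=k_BT/\varepsilon_k^2$. The thermostats of Ref.~\onlinecite{PB} have this form, with at most six terms and all gains equal to one. As there, both positions and momenta are acted upon.

The equations are time-reversible. Reverse $p$ and assign parities to the $\zeta_k$ recursively, giving $\zeta_k$ the parity opposite to that of $h_kB_k$. This involution maps the vector field (\ref{eom}) to its negative.

Let $\nu$ be the law of independent standard normal variables $\zeta_k$. Put $\mathbb P=\mu\otimes\nu$, with expectation $\E$. The Hamiltonian part of (\ref{eom}) satisfies the stationary Liouville equation for $\mathbb P$, and so does each control separately. Indeed, $h_k$ involves neither $x$ nor $\zeta_k$. The $x$ component of the $k$th control therefore has weighted divergence $\varepsilon_k\zeta_kh_k\G B_k$, and its $\zeta_k$ component has the opposite one. Since the sum is infinite and the forces may be singular, we must also show that the flow exists. We use the invariant measure for this, following an idea of Bourgain \cite{Bourgain}.

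\begin{lemma}\label{flow}
Let $\phi$ be admissible and let $\varepsilon_k\ge0$ satisfy (\ref{sum}). For $\mathbb P$-almost every initial condition, (\ref{eom}) has a unique solution for all time. The resulting flow preserves $\mathbb P$.
\end{lemma}

\emph{Proof.} Take $\zeta$ in the Banach space of sequences with $\zeta_k/k\to0$, with norm $\sup_k|\zeta_k|/k$. This space has full $\nu$-measure. In this norm $h_k$ has Lipschitz constant at most $k^2$, and $|h_k|\le1$. On compact subsets of $\Gamma$, the derivatives of $B_k$ of order $j\le3$ are $O(k^j)$. By (\ref{sum}), the vector field is Lipschitz on each product of a compact set and a ball, and its partial sums converge uniformly there. This gives local existence and uniqueness.

Now replace each $B_k$ by $\chi_RB_k$. Energy is then conserved where $H\ge2R$, so $x$ stays in a compact set and $\zeta$ grows at most linearly. The cutoff flow is therefore global. Its finite truncations preserve $\mathbb P$ by Liouville's theorem and converge to it by Gronwall's inequality. Hence it preserves $\mathbb P$ too.

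The cutoff flow agrees with (\ref{eom}) while $H<R$. During that time
\[
|\dot H|\le Y:=\sum_k\varepsilon_k|\zeta_k|\,|\nabla B_k\cdot\nabla H| ,
\]
and $\E Y<\infty$ by (\ref{adm}) and (\ref{sum}). By stationarity of the cutoff flow, the probability that $H$ reaches $R$ within time $t$ is at most
\[
\mu(H>R/2)+2t\,\E Y/R .
\]
This tends to zero as $R\to\infty$, and the same holds backward in time. So on any bounded time interval, with probability tending to one, the solution of (\ref{eom}) coincides with a global flow that preserves $\mathbb P$. Both assertions follow. \hfill$\square$

\section{Ergodic characteristics of the thermostats}
\label{sec:erg}

We first show that the second order controls can fail. We then prove ergodicity of the complete hierarchy and estimate the error of its time averages.

\subsection{Nonergodicity of the second order controls}

Consider (\ref{eom}) for $d=1$ with only two controls, both of unit gain:
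\begin{equation}
B_1\in\{p^2/2,\ \phi\},\qquad B_2\in\{p^4/4,\ \phi^2\}.
\label{two}
\end{equation}
The four choices are HH, $C_{1,2}$, $C_1K_2$ and $C_2K_1$.

\begin{theorem}\label{neg}
Let $\phi$ be a smooth potential on $\mathbb R$ with finite partition function. Suppose it is analytic near $0$, with $\phi(0)=\phi'(0)=0<\phi''(0)$. For any masses $Q_1,Q_2>0$ there is $T_0>0$ such that, for every $0<T<T_0$, each thermostat (\ref{two}) has an invariant three-dimensional torus. It is not ergodic, and on an open set of initial conditions the momentum is not sampled canonically.
\end{theorem}

\emph{Proof.} \emph{Step 1: scaling.} Rescaling length and time, which only changes the masses, we may take $\phi''(0)=1$. Measure $r$ and $p$ in units of $\sqrt{k_BT}$. Put $\varepsilon=(k_BT/Q_1)^{1/2}$ and $\lambda=\frac32(Q_1^3/Q_2)^{1/2}$. The equations keep the form (\ref{eom}), with $\beta=1$ and couplings $\varepsilon$ and $\frac23\lambda\varepsilon^3$. The potential becomes $r^2/2+c_3\varepsilon r^3+O(\varepsilon^2)$, and on bounded sets everything is analytic in $\varepsilon$. The system is reversed by $(r,p,\zeta)\mapsto(r,-p,-\zeta)$.

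We shall twice use averaging over one phase \cite{SVM}, in the following form. Suppose an analytic vector field is, at $\varepsilon=0$, a rotation of one angle with nonzero frequency. Fix $N$ and a compact set. Then an analytic change of variables, $O(\varepsilon)$-close to the identity, removes the angle from the field up to $O(\varepsilon^N)$, on a fixed complex neighborhood of that set. It is built order by order, removing the oscillating part of each coefficient and retaining its mean. If the generators are chosen with zero mean, it commutes with the reversing involution. We take $N=1000$ and set the $O(\varepsilon^N)$ remainders aside until Step 5.

\emph{Step 2: the oscillator phase.} Put $r=\sqrt{2I}\cos\theta$, $p=-\sqrt{2I}\sin\theta$ and $q=\ln I$. The averages of $r^2$ and $p^2$ over $\theta$ are $I$, and those of $r^4$ and $p^4$ are $3I^2/2$. The cubic term of the potential contributes nothing to the first order average. The second control first appears at order $\varepsilon^3$, where it enters through its mean. Writing a prime for $d/d\tau$, with $\tau=\varepsilon t$, we obtain in all four cases
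\begin{equation}
\begin{split}
(q,\zeta_1)'&=(-\zeta_1,\,I-1)+\varepsilon Z_1+\varepsilon^2Z_2\\
&\quad-\lambda\varepsilon^2(\zeta_2I,\,0)+O(\varepsilon^3),\\
\zeta_2'&=\lambda\varepsilon^2(I^2-2I)+O(\varepsilon^3),\\
\theta'&=\varepsilon^{-1}+O(\varepsilon).
\end{split}
\label{av1}
\end{equation}
No right side depends on $\theta$, and $Z_1,Z_2$ depend only on $(q,\zeta_1)$.

\emph{Step 3: the phase of the first thermostat.} The leading part of (\ref{av1}) is the Toda oscillator familiar from the NH thermostat \cite{LLM}. Its energy is $w=\zeta_1^2/2+e^q-q-1$. Let $S(w)$ be the area enclosed by an orbit and $P=dS/dw$ its period. Let $\psi$ be its uniformly rotating phase, measured from the axis $\zeta_1=0$. Denote averages over an orbit by a bar. Since $I-1=\zeta_1'$ and $I'=-\zeta_1I$, we have $\overline I=1$ and
\[
\overline{I(I-1)}=\overline{I\zeta_1^2}=\overline{\zeta_1^2}=S/P .
\]
Now average (\ref{av1}) over $\psi$, treating $\theta-\tau/\varepsilon$ as a slow variable. Reversibility makes the averaged $S'$ odd in $\zeta_2$. The terms generated by $Z_1$ and $Z_2$ through order $\varepsilon^2$ do not involve $\zeta_2$, so they contribute nothing to it. The second control contributes $w'=-\lambda\varepsilon^2\zeta_2S/P$. With $s=\ln S$ and $U(s)=w-s$, we have $dU/ds=S/P-1$, and therefore
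\begin{equation}
(s,\zeta_2)'=\lambda\varepsilon^2\big[(-\zeta_2,\ dU/ds)+O(\varepsilon)\big].
\label{av2}
\end{equation}

The function $w$ is convex in $(q,\zeta_1)$, so $\sqrt S$ is concave in $w$ by the Brunn--Minkowski inequality. This means $d(S/P)/dw\ge1/2$. Hence $U$ is strictly convex, and $dw/ds\ge w/2$, so $U$ grows at least exponentially as $s\to+\infty$. As $s\to-\infty$, we have $U=-s+O(e^s)$ and $P=2\pi+O(e^s)$. Finally $P\to\infty$ as $s\to+\infty$, because $\zeta_1$ must fall from $\sqrt{2w}$ to $-\sqrt{2w}$ while $\zeta_1'\ge-1$.

\emph{Step 4: the three frequencies.} The field $(-\zeta_2,dU/ds)$ has a closed orbit at each energy $y=\zeta_2^2/2+U>y_0:=\min U$. Let $\Pi(y)$ be its period, and $M(y)$ the time integral of $1/P$ over one period. We claim that $\Pi$, $M$ and $1$ are linearly independent.

Suppose $a\Pi+bM+c=0$. Multiply by $ze^{-zy}$, with $z>0$, and integrate over $y>y_0$. Energy and time are area coordinates in the $(s,\zeta_2)$ plane, so
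\begin{equation}
\sqrt{2\pi z}\int_{\mathbb R}\Big(a+\frac bP\Big)e^{-zU}ds+ce^{-zy_0}=0 .
\label{lap}
\end{equation}
Let $z\to0$. By Step 3, $\int e^{-zU}ds$ is at least of order $1/z$. On the other hand,
\[
L(z)=\int_{\mathbb R}\Big(\frac1P-\frac1{2\pi}\Big)e^{-zU}ds
\]
is $O(\ln(1/z))$ and tends to $-\infty$. So (\ref{lap}) forces first $a+b/2\pi=0$, then $c=0$, and then $b=0$. This proves the claim.

Put $\Omega_1=2\pi M/\Pi$ and $\Omega_2=2\pi/\Pi$. The analytic functions $1,\Omega_1,\Omega_2$ are linearly independent, so their Wronskian $W$ is nonzero at some $y_*>y_0$. We carry out Steps 2 and 3 on a compact neighborhood of the corresponding torus.

\emph{Step 5: persistence.} For small $\varepsilon$, orbits of (\ref{av2}) near energy $y_*$ cross the axis $\zeta_2=0$ twice, transversally. By reversibility they are closed. Label them by the value of $y$ at the right-hand crossing, and let $\varphi$ be the uniformly rotating phase measured from there.

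The rates $\psi'$ and $\theta'$ are even functions of $\varphi$. We remove their dependence on $\varphi$ by subtracting from $\psi$ and $\theta$ the primitives of their oscillating parts, divided by $\varphi'$. These shifts are odd in $\varphi$. They and their derivatives are $O(\varepsilon^{-2})$. Restoring the remainders, the exact equations for $\vartheta=(\theta,\psi,\varphi)$ and $y$ become
\begin{equation}
\vartheta'=\omega(y)+f(\vartheta,y),\qquad y'=g(\vartheta,y).
\label{nf}
\end{equation}
By reversibility, $f$ is even and $g$ is odd in $\vartheta$. The frequency vector is
\[
\omega=\big(\varepsilon^{-1}+O(\varepsilon),\ \Omega_1+O(\varepsilon),\ \lambda\varepsilon^2[\Omega_2+O(\varepsilon)]\big),
\]
with errors analytic in a fixed neighborhood of $y_*$. Its Wronskian at $y_*$ is thus $\lambda\varepsilon[W(y_*)+O(\varepsilon)]$.

Put $\gamma=\varepsilon^3$. On the complex domain $|\mathrm{Im}\,\vartheta|<\gamma$, $|y-y_*|<\gamma$, the shifts have imaginary parts $O(\varepsilon)$. Hence $f$ and $g$ are holomorphic there, and of size $O(\varepsilon^{N-3})$. For all small $\varepsilon$, Lemma \ref{kam} of the Appendix applies and gives an invariant $C^1$ embedded three-torus in $\mathbb R^4$.

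By the Jordan--Brouwer theorem this torus encloses a bounded open set, which no trajectory can leave. The set has measure strictly between 0 and 1, and $p$ remains bounded along the trajectories in it. \hfill$\square$

For the harmonic oscillator only $\varepsilon$ and $\lambda$ matter. The theorem therefore also applies at $k_BT=1$, when $Q_1$ is large and $Q_2/Q_1^3$ is fixed.

\subsection{Ergodicity of the complete hierarchy}

\begin{theorem}\label{erg}
Let $\phi$ be admissible, with any $d$ and $T$, and let $\varepsilon_k>0$ satisfy (\ref{sum}). Then the flow (\ref{eom}) is ergodic with respect to $\mathbb P$. In particular, for every $A\in L^1(\mu)$ and almost every initial condition,
\[
\bar A_t:=\frac1t\int_0^tA(x(t'))\,dt'\longrightarrow\langle A\rangle .
\]
\end{theorem}

\emph{Proof.} Let $F(x,\zeta)$ be bounded and invariant. We must show that it is constant. Suppose that a function $V$ and its time derivative $\dot V$ along (\ref{eom}) are integrable. By Lemma \ref{flow}, $\E[F\,V(t)]$ and $\E[F\,\dot V(t)]$ do not depend on $t$, so
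\begin{equation}
\E[F\dot V]=0 .
\label{orth}
\end{equation}

\emph{Step 1: $F$ does not depend on $x$.} Taking $V=\zeta_k$ gives $\E[Fh_k\,\G B_k]=0$. Fix a monomial $h$ and put $f(x)=\int Fh\,d\nu$. Then $\langle f\,\G B_k\rangle=0$ for every wave control with gain $h$, so $f$ is constant by Lemma \ref{complete}(a). It follows that $F-\int F\,d\mu$ is orthogonal to every product $h(\zeta)v(x)$ with $v\in L^2(\mu)$. The monomials in the $\tanh\zeta_j$ span a dense subspace of $L^2(\nu)$, by the Stone--Weierstrass theorem. Hence $F=F(\zeta)$.

\emph{Step 2: $F$ does not depend on $\zeta$.} Take $V=u(\zeta_1,\dots,\zeta_K)\,v(x)$, with $u$ and $v$ smooth and compactly supported. Then
\begin{align*}
\dot V={}&u\,J\nabla H\cdot\nabla v\\
&+\sum_k\varepsilon_kh_k\big(v\,\partial_ku\,\G B_k-u\,\zeta_k\nabla B_k\cdot\nabla v\big).
\end{align*}
Insert this in (\ref{orth}) and integrate over $x$ first. The first term averages to zero, and $\langle\nabla B_k\cdot\nabla v\rangle=\langle v\,\G B_k\rangle$. Therefore
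\[
\sum_k\varepsilon_ka_k\langle v\,\G B_k\rangle=0,\qquad a_k=\E\big[Fh_k(\partial_ku-\zeta_ku)\big].
\]
The $a_k$ are bounded and do not depend on $v$. Since $v$ is arbitrary, Lemma \ref{complete}(b) shows that they all vanish.

Let $F_K$ be the conditional expectation of $F$ given $\zeta_1,\dots,\zeta_K$, and let $\rho$ be the Gaussian density of these variables. For $k\le K$, we have shown that $\int F_Kh_k\,\partial_k(u\rho)\,d\zeta=0$ for every $u$. So $h_kF_K$ does not depend on $\zeta_k$. The gain $h_k$ does not involve $\zeta_k$ and is nonzero almost everywhere, so $F_K$ does not depend on $\zeta_k$ either. Thus each $F_K$ is constant, and by martingale convergence so is $F$. The last assertion is Birkhoff's theorem. \hfill$\square$

\subsection{Convergence of time averages and finite truncations}

By the $K$-truncation we mean (\ref{eom}) with $\varepsilon_k=0$ for $k>K$. It is a time-reversible system of $2d+K$ ordinary differential equations, to which Lemma \ref{flow} applies. Norms below refer to initial conditions drawn from $\mathbb P$.

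\begin{theorem}\label{rate}
Under the hypotheses of Theorem \ref{erg}, suppose one of the following holds.
\begin{itemize}
\item[(a)] $\phi$ is smooth on all of $\mathbb T^d$, the $\varepsilon_k$ are bounded below by some inverse power of $k$, and $A$ is a polynomial in $p$ of degree at most $n$ whose coefficients are smooth functions of $r$.
\item[(b)] $\phi$ is a positive definite quadratic form on $\mathbb R^d$, and $A$ is a polynomial in $(r,p)$ of degree at most $n$.
\item[(c)] $A$ is a polynomial in $p$ alone, of degree at most $n$.
\end{itemize}
Then there is $\sigma<\infty$ such that, for all $t,u>0$,
\begin{gather}
\|\bar A_t-\langle A\rangle\|_2\le2\sigma/t,\label{r1}\\
\mathbb P\big(|\bar A_t-\langle A\rangle|>u/t\big)\le4e^{-u^2/8\sigma^2}.\label{r2}
\end{gather}
For every $j$ there is $C_j$, independent of $t$ and $K$, such that the $K$-truncation satisfies
\begin{equation}
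\|\bar A_t-\langle A\rangle\|_2\le2\sigma/t+C_jK^{-j}.
\label{r3}
\end{equation}
Moreover, for every admissible $\phi$ and every $A\in L^1(\mu)$, the infinite-time average of $A$ under the $K$-truncation tends to $\langle A\rangle$ in $L^1(\mathbb P)$ as $K\to\infty$.
\end{theorem}

\emph{Proof.} We first write
\begin{equation}
A-\langle A\rangle=\sum_kb_k\,\G B_k,
\label{pois}
\end{equation}
where only polynomial controls occur and $b_k$ decays faster than any power of $k$.

In cases (b) and (c), $\G$ maps the relevant finite-dimensional space of polynomials to itself. It is symmetric in $L^2(\mu)$ and its kernel consists of the constants. Its range is therefore the set of polynomials of mean zero in that space, and (\ref{pois}) holds with a finite sum.

In case (a), expand $A-\langle A\rangle=\sum_\alpha A_\alpha(r)\,\mathrm{He}_\alpha(\sqrt\beta p)$ in Hermite polynomials. The momentum part of $\G$ multiplies $\mathrm{He}_\alpha(\sqrt\beta p)$ by $\beta|\alpha|$. So we need to solve
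\[
\big(\beta\nabla\phi\cdot\nabla-\nabla^2+\beta|\alpha|\big)\,u_\alpha=A_\alpha\quad\text{on }\mathbb T^d .
\]
This elliptic operator is symmetric for the weight $e^{-\beta\phi}$. It is invertible when $\alpha\ne0$. When $\alpha=0$ its kernel consists of the constants, and $A_0$ has mean zero. Hence smooth solutions exist. Their Fourier coefficients decay faster than any power of $|m|$, and so of $k$. This gives (\ref{pois}).

In all cases $\sigma^2=\sum b_k^2/\varepsilon_k^2$ is finite. The variable $\Theta=\sum b_k\zeta_k/\varepsilon_k$ is then normal with mean zero and variance $\sigma^2$. Polynomial controls have unit gain, so (\ref{eom}) and (\ref{pois}) give
\[
\bar A_t-\langle A\rangle=\frac{\Theta(t)-\Theta(0)}t .
\]
The partial sums converge in $L^2$ on both sides, because $\|\G B_k\|_2\le Ck^2$. By Lemma \ref{flow}, $\Theta(t)$ and $\Theta(0)$ have the same law, which proves (\ref{r1}) and (\ref{r2}).

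For the $K$-truncation, the same identity treats the terms of (\ref{pois}) with $k\le K$. By stationarity, the time average of the other terms has norm at most $C\sum_{k>K}k^2|b_k|$. This proves (\ref{r3}).

Finally, by Lemma \ref{complete}(a) and the Hahn--Banach theorem, finite combinations of the $\G B_k$ with unit gain are dense among the functions of mean zero in $L^1(\mu)$. Approximate $A-\langle A\rangle$ within $\delta$ by such a combination. Once $K$ is large enough to include its terms, its time average tends to zero as above. The remainder contributes at most $\delta$ in $L^1$. \hfill$\square$

No measure-preserving flow can improve on the rate in (\ref{r1}). To see this, let $e(t)=t\|\bar A_t-\langle A\rangle\|_2$. Stationarity gives $e(t_1)\le e(t+t_1)+e(t)$. If $e(t)\to0$, then $e$ vanishes identically and $A$ is constant.

Taking $n=12$ in case (b) covers all the marginal and joint oscillator moments, up to $\langle r^6p^6\rangle$, that were used as tests in Ref.~\onlinecite{PB}.

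\section{Conclusion}

Adding a second order temperature does not guarantee ergodicity. For any fixed masses, including unit masses, the $C_{1,2}$ and HH oscillators have invariant tori at all low temperatures. Controlling a complete family of temperatures, with gains that depend on the earlier thermostat variables, does guarantee it. The resulting deterministic, time-reversible flow is ergodic for every admissible many-body potential. For the observables of Theorem \ref{rate} its time averages converge at the best possible rate.

These results have limits. We have not estimated $T_0$, and Theorem \ref{neg} decides neither the simulated case $k_BT=Q_1=Q_2=1$ nor the three-variable thermostat $C_{1,2}K_1$. Theorem \ref{erg} uses infinitely many variables. For the finite truncations we prove error bounds, but not ergodicity. The number of controls needed for a given resolution grows exponentially with $d$, so we make no claim of efficiency for large systems.

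\appendix
\section{An invariant torus lemma}

The following is a version of the reversible KAM theorem \cite{Moser} under R\"ussmann's nondegeneracy condition \cite{Russ}. We need a smallness threshold that is polynomial in all the data, so we give a proof.

\begin{lemma}\label{kam}
There is $\gamma_0>0$ such that the following holds for $0<\gamma\le\gamma_0$. Let the system (\ref{nf}), with $\vartheta\in\mathbb T^3$, be real for real arguments and holomorphic on $|\mathrm{Im}\,\vartheta|<\gamma$, $|y|<\gamma$. Let $f$ be even and $g$ odd in $\vartheta$. Assume that
\begin{gather*}
|\omega|\le\gamma^{-1},\qquad|f|+|g|\le\gamma^{300},\\
|\det(\omega,\partial_y\omega,\partial_y^2\omega)(0)|\ge\gamma .
\end{gather*}
Then the system has an invariant $C^1$ embedded three-torus.
\end{lemma}

\emph{Proof.} We construct a change of variables after which the same hypotheses hold with $\gamma^{48}$ in place of $\gamma$. The constants $c,C$ are absolute.

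\emph{Choice of a nonresonant point.} For $|y|\le\gamma/2$ and $j\le3$, Cauchy's estimate gives $|\partial_y^j\omega|\le C\gamma^{-1-j}$. Let $k\in\mathbb Z^3\setminus\{0\}$. By Cramer's rule, one of the derivatives of $k\cdot\omega$ of order 0, 1 or 2 has modulus at least $c\gamma^6|k|$ at $y=0$. On the real interval $|y|\le\gamma^{11}$, this derivative and the determinant keep at least half of their lower bounds.

If a function has first or second derivative of modulus at least $\varrho$ on an interval, and $0<\alpha\le\varrho$, then the set where its modulus is below $\alpha$ has length at most $C(\alpha/\varrho)^{1/2}$. So the part of our interval where $|k\cdot\omega|<\gamma^{42}$ has length at most $C\gamma^{18}$. There are at most $C\gamma^{-6}$ vectors with $|k|\le\gamma^{-2}$, and together they exclude length at most $C\gamma^{12}$. Some point $y_1$ of the interval therefore remains. On the complex disc $|y-y_1|\le\gamma^{47}$ we then have
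\begin{equation}
|k\cdot\omega(y)|\ge\gamma^{42}/2,\qquad0<|k|\le\gamma^{-2}.
\label{nonres}
\end{equation}

\emph{A Newton step.} Let $e$ be the supremum of $|f|+|g|$. Let $f_*,g_*$ consist of the Fourier modes of $f,g$ with $0<|k|\le\gamma^{-2}$. The mean of $g$ vanishes because $g$ is odd. Solve, with zero means,
\[
\omega\cdot\partial_\vartheta v_2=g_*,\qquad\omega\cdot\partial_\vartheta v_1=f_*+v_2\,\partial_y\omega .
\]
Then $v_2$ is even and $v_1$ is odd. By (\ref{nonres}), $|v_2|\le C\gamma^{-48}e$ and $|v_1|\le C\gamma^{-98}e$.

Substitute $(\vartheta+v_1,\,y+v_2)$ for $(\vartheta,y)$. This preserves the parities. Shrink the strip by $\gamma/20$ and the disc by $\gamma^{47}/20$, so that a derivative costs a factor of at most $C\gamma^{-47}$. The terms $f_*,g_*$ cancel, and we add the mean of $f$ to $\omega$. What remains consists of the Fourier tails and of terms quadratic in $e$. The new perturbation thus has size at most
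\[
\gamma^{-150}e^2+\exp(-c/\gamma).
\]

Starting from $e\le\gamma^{300}$, seven such steps give $e\le\gamma^{48\cdot300}$. They change $\omega$ by $O(\gamma^{300})$ and its first two derivatives by $O(\gamma^{200})$. Hence (\ref{nonres}) and the other bounds on $\omega$ persist up to constant factors. The final strip and disc both have size greater than $\gamma^{48}$. After moving the origin to $y_1$, the hypotheses hold with $\gamma^{48}$.

\emph{Convergence.} Iterate with $\gamma_j=\gamma^{48^j}$. The $j$th change of variables, including the translation, maps the new domain into the old one and is within $2\gamma_j^{11}$ of the identity in the $C^1$ norm. The composition $\Psi_j$ of the first $j$ changes therefore has first derivatives bounded by 2. By Cauchy's estimate, its second derivatives are bounded by $C/\gamma_j$ on half of its domain. It follows that $\Psi_j(\cdot,0)$ converges in $C^1$ to a map $\Psi$ close to $\vartheta\mapsto(\vartheta,0)$. Such a map is an embedding.

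The frequencies $\omega_j(0)$ change by $O(\gamma_j^9)$ at each stage, so they converge to some $\omega_\infty$. The perturbations tend to zero. In the limit, the original vector field at $\Psi(\vartheta)$ equals $\omega_\infty\cdot\partial_\vartheta\Psi(\vartheta)$, so the image of $\Psi$ is invariant. \hfill$\square$

\end{document}
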